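\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Enc}{\mathsf{E}}
\newcommand{\Dec}{\mathsf{D}}
\newcommand{\Tag}{\mathsf{Tag}}
\newcommand{\Cr}{C_{\mathrm{rand}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Coding Against Oblivious Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary communication against an adversary who may delete $an$ of the $n$ transmitted bits and insert $bn$ bits of its choice. The adversary knows the code and the message, but not the sender's private randomness. Guruswami and Li asked whether a positive rate is achievable whenever the total fraction of edits is below one. We show that it is, with codes that can be constructed, encoded and decoded in polynomial time.

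We also show that the capacity obeys a dichotomy. It is zero if $a+b\ge 1$. If $a+b<1$, it equals the capacity with an unlimited secret key. The capacity therefore drops discontinuously to zero along the line $a+b=1$, for every $a<1$. Both results come from a tag that can be written into any codeword at an arbitrarily small cost in rate, and that the receiver can read even though the adversary can afford to forge many such tags. The approach adapts the authentication tags and random message embeddings used by Sangwan, Bakshi, Dey and Prabhakaran for Byzantine multiple access channels.
\end{abstract}

\section{Introduction}

Consider a sender who transmits $n$ bits through a channel controlled by an adversary. The adversary may delete up to $an$ of these bits and insert up to $bn$ bits of its own, and the receiver sees only the resulting string. The adversary is \emph{oblivious}. It knows the code and the message, but it must choose the positions of its edits and the inserted values without seeing the codeword, which the sender generates using private randomness. We ask when a positive rate is achievable, and how much rate is lost because the two ends share no secret key.

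If $a+b\ge1$, nothing can be sent. The adversary keeps the first $(1-a)n$ bits and places beside them the same part of a codeword for another message, so the receiver cannot tell which half came from the sender. This is the symmetrizing attack familiar from arbitrarily varying channels (AVCs)~\cite{BBT,CN}.

The closest earlier work is by Guruswami and Li~\cite{GL}, who proved that for $b=0$ a positive rate is achievable for every $a<1$. Their decoder looks for a codeword that contains the received string as a subsequence, and this rule fails once bits are inserted. They asked whether there are codes against $pn$ oblivious insertions and deletions combined, for every $p<1$. To our knowledge, the best answer so far comes from codes for worst-case edits. These handle $p<\sqrt2-1$~\cite{BGH} and cannot approach $p=1/2$~\cite{GHL}. Even with list decoding, worst-case binary codes of positive rate require $2a+b<1$~\cite{GHS}. We answer the question for every $p<1$, and show that throughout this range a secret key does not increase the capacity.

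Our starting point is the work of Sangwan, Bakshi, Dey and Prabhakaran~\cite{SBDP} on multiple access channels with an adversarial user. We take two ideas from it. The first is to leave a good code as it is and deal with the adversary through a short tag. Since the tag costs almost no rate, the capacity is either zero or as large as it could be. The second is to embed the messages at random in a larger set. The receiver can then run several decoders, most of them mismatched, and discard every output that falls outside the embedding.

In~\cite{SBDP} the tag occupies a separate phase, and the receiver may abort if it sees an attack. Neither is possible here. A short phase would simply be deleted, so the tag must be spread over the codeword. A tag that occupies a small part of the codeword is also cheap to forge, and the forged copies can be less noisy than the sender's own. The main new step in this paper is a test that identifies the sender's tag among such forgeries. The sender writes constant blocks at a random scale, and the receiver checks whether the blocks at one scale displace the activity seen at finer scales. The test works whenever a strict majority of the received bits, by any fixed margin, come from the sender. This is exactly the condition $a+b<1$.

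Several other ingredients have earlier sources. Encoding a symbol by the scale at which a string oscillates goes back to~\cite{BM,BGH} and is used in~\cite{GL}. Guruswami, Haeupler and Shahrasbi~\cite{GHS} showed by a variance argument that a string can correlate with only a few scales, and combined this with an outer list-decodable code. Our list stage follows that plan. Judging a candidate by its independence from its rivals is the principle of the Csisz\'ar--Narayan decoder~\cite{CN}. We shorten a secret key by Ahlswede's elimination technique~\cite{Ahl}. Pruning a list with a short secret is due to Langberg~\cite{Lan}. Guruswami and Smith~\cite{GSm} scattered control information through a codeword to correct oblivious bit flips. Con and Li~\cite{CL} turned list decoding into unique decoding for a constant number of oblivious deletions, where a hash can be protected by a worst-case code.

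\medskip\noindent Our contributions are:
\begin{enumerate}[itemsep=0pt]
\item the exact set of pairs $(a,b)$ with positive capacity, which settles the question of~\cite{GL};
\item equality of the capacities with and without a secret key on all of this set;
\item explicit polynomial-time codes of positive rate on all of this set.
\end{enumerate}

\section{Problem Setup and Main Results}

\subsection{System model}
We write bits as $\pm1$ and let $[n]=\{1,\dots,n\}$. Logarithms are to base two, and $H$ is the binary entropy function. Products of strings are taken position by position.

\begin{defn}[Edit pattern]
An \emph{edit pattern} $\pi$ for blocklength $n$ consists of
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item an output length $N$ and a set $G\subseteq[N]$ of \emph{genuine} positions,
\item a strictly increasing map $\varphi:G\to[n]$, and
\item inserted values $z(t)\in\{\pm1\}$ for $t\in[N]\setminus G$.
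\end{enumerate}
On input $x\in\{\pm1\}^n$, the output $\pi(x)$ has value $x(\varphi(t))$ at $t\in G$ and $z(t)$ elsewhere. The pattern makes $n-|G|$ deletions and $N-|G|$ insertions. Its number of \emph{edits} is the sum of the two.
\end{defn}

We set $z=0$ on $G$ and $\rho=\ind_G$. When $G\ne\emptyset$, we extend $\varphi$ to a nondecreasing map on $[N]$: an inserted position takes the value of the nearest genuine position to its left, or of the first genuine position if there is none. For a function $f$ on $[n]$, let $\bar f=f\circ\varphi$. Then $\pi(x)=z+\rho\bar x$.

A \emph{class} $\Pi=(\Pi_n)$ specifies the patterns allowed at each blocklength. It is \emph{positional} if changing the inserted values of an allowed pattern always gives an allowed pattern.

\begin{defn}[Codes and capacities]
A \emph{stochastic code} with $M$ messages consists of an encoder $\Enc:[M]\to\{\pm1\}^n$ that uses private randomness and a deterministic decoder $\Dec$. A \emph{randomized code} is a random pair $(\Enc,\Dec)$ of deterministic maps, known to both ends and hidden from the adversary. In both cases the error probability is
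\[
\max_{m\in[M]}\ \max_{\pi\in\Pi_n}\ \Prob\big(\Dec(\pi(\Enc(m)))\ne m\big).
\]
A rate $R$ is achievable if there are codes with $M\ge2^{nR}$ for all large $n$ whose error probability tends to zero. The supremum of the achievable rates is $C(\Pi)$ for stochastic codes and $\Cr(\Pi)$ for randomized codes.
\end{defn}

Clearly $C(\Pi)\le\Cr(\Pi)$. For $a\in[0,1]$ and $b\ge0$, we write $C(a,b)$ and $\Cr(a,b)$ for the capacities of the positional class with at most $\lceil an\rceil$ deletions and at most $\lceil bn\rceil$ insertions.

\subsection{Main results}

\begin{thm}\label{thm:main}
\[
C(a,b)=\begin{cases}\Cr(a,b)&\text{if }a+b<1,\\ 0&\text{otherwise.}\end{cases}
\]
Moreover, $\Cr(a,b)>0$ for all $a<1$ and $b\le1$.
\end{thm}

The first case is an instance of a more general statement. It covers, for example, a single budget of $pn$ edits that the adversary may divide as it likes.

\begin{thm}\label{thm:general}
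Let $p<1$, and let $\Pi$ be a positional class in which every pattern makes at most $pn$ edits, for all large $n$. Then $C(\Pi)=\Cr(\Pi)$.
\end{thm}

\begin{thm}\label{thm:explicit}
For every $p<1$ there is an $R>0$ and, for all large $n$, a stochastic code of rate at least $R$ with error probability $O((\log n)^{-1/4})$ against all patterns with at most $pn$ edits. The code can be constructed deterministically, encoded and decoded in time polynomial in $n$.
\end{thm}

The range $p<1$ is the best possible, since $n$ edits suffice to delete everything.

\begin{remark}
Fix $a_0<1$. Theorem~\ref{thm:main} gives $C(a,b)\ge\Cr(a_0,1)>0$ whenever $a\le a_0$ and $a+b<1$. So the capacity does not tend to zero as $b$ increases to $1-a$, although it is zero at $b=1-a$.
\end{remark}

\begin{remark}
Suppose a code is list decodable against every pattern of $\Pi$ with lists of size $2^{o(n)}$. Embed a message set of slightly smaller rate in it at random, as in Appendix~\ref{app:general}, and keep the list entry that lies in the embedding. This gives a randomized code. Under the hypothesis of Theorem~\ref{thm:general}, $C(\Pi)$ is therefore at least the worst-case list-decoding capacity, which was recently determined for insertions in~\cite{CDR}.
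\end{remark}

\begin{remark}
We do not evaluate $\Cr(a,b)$; no closed form is known even for the channel with independent random deletions. The codes of Theorem~\ref{thm:general} are not efficient. Those of Theorem~\ref{thm:explicit} have a small rate, and the degree of their running time depends on $p$.
\end{remark}

\subsection{Tagging a codeword}
The results above rest on a way of writing a tag $\tau$ into an arbitrary \emph{host} string $h$. A \emph{sign change} of a string $s$ is an index $i$ with $s(i)\ne s(i+1)$.

\begin{thm}\label{thm:tag}
Let $p<1$, and let $\delta\le1/16$ be a power of $1/2$. There is an $R>0$ such that, for all large $n$, there are a stochastic map
\[
\Tag:\{\pm1\}^n\times[2^{\lceil nR\rceil}]\to\{\pm1\}^n
\]
and a decoder $\psi$, both constructible and computable in polynomial time, with the following properties. The bounds are uniform in $h$, $\tau$ and $\pi$.
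\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\pi$ makes at most $pn$ edits, then $\Prob\big(\psi(\pi(\Tag(h,\tau)))\ne\tau\big)=O((\log n)^{-1/4})$.
\item The map draws a string $s\in\{\pm1\}^n$ with at most $\delta n$ sign changes, independently of $(h,\tau)$. With probability $1-o(1)$, its output differs from $sh$ in at most $3\delta n$ positions.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:explicit} follows by taking the all-ones host and using the tag as the message.

\section{Proof Sketches}

\subsection{Theorem~\ref{thm:main}}
The case $a+b<1$ follows from Theorem~\ref{thm:general} with any $p\in(a+b,1)$. The positivity of $\Cr(a,b)$ is proved at the end of Appendix~\ref{app:tag}. The converse is short, and we give it in full.

\begin{proof}[Proof (Converse of Theorem~\ref{thm:main})]
Let $a+b\ge1$ and $k=n-\lceil an\rceil$, so that $k\le bn$. Take a stochastic code and two messages $m\ne m'$. When one of them is sent, the adversary samples its own encoding of the other. It keeps the first $k$ transmitted bits, and inserts the first $k$ bits of its sample either before or after them, with equal probability. This is a random choice of an allowed pattern, and the output has the same distribution under $m$ and $m'$. The two error probabilities thus sum to at least one, so some message and some fixed pattern have error probability at least $1/2$.
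\end{proof}

\subsection{Theorem~\ref{thm:tag}}
Appendix~\ref{app:tag} contains the complete proof. The sender first multiplies short blocks of the host by random signs, so that the host averages to zero over long stretches. It then writes two sparse layers over it.

\smallskip\noindent\emph{(a) The list layer.} The sender picks a private key $\kappa$ from a slowly growing set and encodes $(\tau,\kappa)$ with an outer code. Each outer symbol is represented by the scale of a random sign sequence. The receiver notes which scales are active in each part of the output and obtains a short list of pairs. We show that the false pairs lie in a set of constant size that depends only on the edit pattern. They are therefore unlikely to carry the key $\kappa$, and it remains to convey $\kappa$.

\smallskip\noindent\emph{(b) The probe layer.} The key selects one of many widely separated block lengths. The sender replaces a random $\delta$ fraction of the blocks of that length by constant blocks of random sign, which we call \emph{probes}. After the edits, a probe appears as a stretch of the output with nonzero mean. Its amplitude is the local fraction of genuine bits, which exceeds $1/2$ on average.

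The receiver cannot simply choose the scale with the strongest probes. With about $2\delta n$ edits, the adversary can forge a full set of probes of amplitude one. Instead, the receiver uses an asymmetry. The sender's probes are placed independently of the pattern. So any finer activity is, on average, at least as strong inside them as elsewhere. In contrast, a forged probe of amplitude at least $1/2$, at a scale coarser than the sender's, must consist of at least half inserted bits. The sender's probes are then weaker inside it than they are on average. The adversary cannot make up this deficit, because it does not know the sender's scale and can be active at only a few scales. The receiver therefore chooses the \emph{coarsest} scale that has probes of amplitude at least $1/2$ and weakens no finer scale.

\subsection{Theorem~\ref{thm:general}}
Appendix~\ref{app:general} contains the complete proof. We reduce a randomized code to $n^2$ deterministic codes. The sender picks one, and uses its codeword as the host and its index as the tag. Tagging disturbs the host, so the receiver runs the chosen decoder on every string that the undisturbed output could have been. A random embedding of the messages removes all the wrong answers, at a cost in rate that vanishes with $\delta$.

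\appendix

\section{Proof of Theorem~\ref{thm:tag}}\label{app:tag}

We use McDiarmid's inequality in the following form. If a function of $k$ independent variables changes by at most $d$ when any one of them changes, then it deviates from its mean by $x$ or more with probability at most $2e^{-2x^2/(kd^2)}$. We also need an outer code, which is constructed in Appendix~\ref{app:outer}.

\begin{lemma}\label{lem:outer}
For all $\beta_0,\eta\in(0,1)$ and $A\ge1$, there are integers $Q,\Lambda$ and an $R_1>0$ such that the following holds for all large $T$. There is a code of length $T$ over an alphabet of size $Q$, with at least $2^{R_1T}$ codewords, constructible and encodable in polynomial time, for which:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item distinct codewords have no common subsequence longer than $\eta T$;
\item for any string $\sigma$ of length at most $AT$, at most $\Lambda$ codewords share a subsequence of length at least $\beta_0T$ with $\sigma$, and they can be listed in polynomial time.
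\end{enumerate}
\end{lemma}

\subsection{Code design}

\paragraph{Parameters.} Fix a rational $\epsilon$ with $0<\epsilon\le(1-p)/5$. Constants in $O(\cdot)$ depend only on $\epsilon$ and $\delta$. Put
\[
\theta=\delta\epsilon/8,\qquad \beta=\theta\epsilon^2/8,\qquad \theta'=\beta\theta/48 .
\]
Apply Lemma~\ref{lem:outer} with $\beta_0=\beta/2$, $\eta=\beta\theta'^2/4$ and $A=64/\theta^2$, and label the outer alphabet $\{2,\dots,Q+1\}$. Then choose an integer $B\ge\max\{6/\epsilon,1/\delta\}$ with
\begin{equation}\label{eq:B}
Q\Big(\frac4{\sqrt B}+\frac1{\epsilon B}\Big)\le\frac{\beta\theta}{32}.
\end{equation}
Let $K$ be the least power of two that is at least $\sqrt{\log n}$, and let $\cK=\{Q+3,\dots,Q+2+K\}$ be the set of keys. Set $B_j=B$ for $j\le Q+1$ and $B_j=K^4$ for $j\ge Q+2$. Define lengths by
\[
L_1=B,\qquad \ell_j=B_jL_j,\qquad L_{j+1}=B_j\ell_j .
\]
Each length divides the next, and all those with $j\le Q+3+K$ are $n^{o(1)}$.

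We cut the input into consecutive \emph{$j$-blocks} of length $L_j$, the last possibly shorter. We cut the output into consecutive \emph{$j$-windows} of length $\ell_j$. The number $n_0=L_{Q+2}$ is a constant. The input blocks of length $n_0$ are called \emph{frames}, and there are $T=\lceil n/n_0\rceil$ of them. The output is also cut into \emph{segments} of length $n_0$. With $R=R_1/(2n_0)$ and $n$ large, the outer code has a distinct codeword for each pair $(\tau,\kappa)$.

\paragraph{Encoding.} Draw $\kappa$ uniformly from $\cK$, and let $c=(c_1,\dots,c_T)$ be the outer codeword of $(\tau,\kappa)$. Write $c(i)$ for the symbol of the frame containing position $i$. Then draw the following, all independently:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a bit $\chi(i)\in\{0,1\}$ for each position, equal to $1$ with probability $\delta$;
\item a uniform sign $s$ for each $1$-block;
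\item in each frame $f$, a uniform sign $u$ for each $c_f$-block;
\item a value $\xi\in\{0,\pm1\}$ for each $\kappa$-block, equal to each of $\pm1$ with probability $\delta/2$.
\end{enumerate}
We regard $s,u,\xi$ as functions on $[n]$. The output $x=\Tag(h,\tau)$ is
\[
x(i)=\begin{cases}\xi(i)&\text{if }\xi(i)\ne0,\\ u(i)&\text{if }\xi(i)=0\text{ and }\chi(i)=1,\\ s(i)h(i)&\text{otherwise.}\end{cases}
\]
Given $\kappa$, the variables in different $\kappa$-blocks are independent. The string $s$ has at most $n/B\le\delta n$ sign changes. The expected number of positions in the first two cases is at most $2\delta n$, so McDiarmid's inequality gives part~(ii) of the theorem.

\paragraph{Decoding.} The receiver first discards $n^{o(1)}$ final bits, so that the remaining length is a multiple of $\ell_{Q+2+K}$. From now on, $\pi$, $N$ and $G$ refer to this truncated pattern, and $y=\pi(x)$. Before truncation, the number of genuine positions exceeds the number of inserted ones by at least $(1-p)n\ge5\epsilon n$. For large $n$ we therefore have
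\begin{gather}
|G|\ge4\epsilon n\quad\text{and}\quad N\le2n,\label{eq:A1}\\
|G|\ge(\tfrac12+\epsilon)N.\label{eq:A2}
\end{gather}

For $f:[N]\to\mathbb R$, let $\av f=\frac1N\sum_tf(t)$ and $\|f\|=\av{|f|}$. Let $P_jf$ be the function obtained by averaging $f$ over each $j$-window, and let $\Delta_j=P_{j-1}-P_j$ for $j\ge2$. The windows are nested, so the $\Delta_j$ are mutually orthogonal projections. In particular, if $|f|\le1$ and $S$ is a union of $J$-windows, then
\begin{equation}\label{eq:energy}
\sum_{j=2}^{J}\Big(\frac1{|S|}\sum_{t\in S}|\Delta_jf(t)|\Big)^2\le\sum_{j=2}^J\frac1{|S|}\sum_{t\in S}(\Delta_jf(t))^2\le1 .
\end{equation}

\begin{defn}[Key test]
For $k\in\cK$, let $g_k=|\Delta_ky|/\delta$. A key $j\in\cK$ \emph{passes} if there is a function $v:[N]\to[0,1]$, constant on $(j-1)$-windows, such that
\begin{enumerate}[label=(T\arabic*),itemsep=0pt,leftmargin=*]
\item $\av v\le\delta(1+\epsilon/4)$;
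\item $\av{v\,|P_{j-1}y|}\ge\delta/2$;
\item $\av{vg_k}\ge\delta(\av{g_k}-\epsilon/4)$ for every $k\in\cK$ with $k<j$.
\end{enumerate}
\end{defn}
Here $v$ marks the supposed probes. Condition (T2) asks that their amplitude be at least about $1/2$, and (T3) asks that they weaken no finer scale. Whether $j$ passes is a linear feasibility problem. Let $\hat\kappa$ be the largest key that passes.

Next, for each segment $S$, the receiver computes
\[
\cL_S=\Big\{j\in\{2,\dots,Q+1\}:\ \sum_{t\in S}|\Delta_jy(t)|\ge\theta n_0\Big\}.
\]
By \eqref{eq:energy}, $|\cL_S|\le\theta^{-2}$. Let $\sigma$ be the string formed by writing out these sets, segment by segment, each in increasing order. There are at most $2T$ segments, so $|\sigma|\le AT$. An outer codeword is a \emph{candidate} if it shares a subsequence of length at least $\beta T$ with $\sigma$. Lemma~\ref{lem:outer} lets the receiver find all candidates in polynomial time. If exactly one carries the key $\hat\kappa$, the receiver outputs its tag. In every other case it outputs $1$.

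\subsection{Window averages}
Fix $\kappa$. Give the variables $\chi$, $s$, $u(i)$ and $\xi$ the levels $0$, $1$, $c(i)$ and $\kappa$, respectively. For $j\ge1$, let $\mu_j(i)$ be the conditional mean of $x(i)$ given all variables of level above $j$. Explicitly,
\[
\mu_j(i)=\xi(i)\ind_{\{\kappa>j\}}+\delta(1-|\xi(i)|)\,u(i)\ind_{\{c(i)>j\}} .
\]
This function is bounded by $1$ and is constant on $(j+1)$-blocks. Let $\nu_j=\mu_{j-1}-\mu_j$. We will use two special cases.
\begin{itemize}[itemsep=0pt]
\item For $2\le j\le Q+1$, we have $|\nu_j(i)|\le\ind_{\{c(i)=j\}}$.
\item For $Q+2\le j<\kappa$, we have $\mu_j=\xi$. Also, $\mu_\kappa=0$.
\end{itemize}
Call a $j$-window \emph{split} if its image under $\varphi$ meets more than one $(j+1)$-block. As $\varphi$ is nondecreasing, each block boundary splits at most one window. So split $j$-windows cover at most $n\ell_j/L_{j+1}=n/B_j$ positions.

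\begin{lemma}\label{lem:avg}
Assume \eqref{eq:A1}, and let $e_j=P_j\big(\rho(\bar x-\bar\mu_j)\big)$. For $1\le j\le Q+2+K$,
\begin{equation}\label{eq:P}
P_jy=P_jz+P_j(\rho\bar\mu_j)+e_j,\qquad \E\|e_j\|\le B_j^{-1/2}.
\end{equation}
For $j\ge2$ in the same range,
\begin{equation}\label{eq:D}
\Delta_jy=\Delta_jz+\bar\mu_j\Delta_j\rho+P_{j-1}(\rho\bar\nu_j)+r_j,\qquad \|r_j\|\le\|e_{j-1}\|+\|e_j\|+\frac1{\epsilon B_j}.
\end{equation}
\end{lemma}
\begin{proof}
The identity in \eqref{eq:P} follows from $y=z+\rho\bar x$. Condition on the variables of level above $j$. The restrictions of $x-\mu_j$ to different $j$-blocks are then independent and centered, and each entry has variance at most one. Suppose a $j$-window receives $k_1,k_2,\ldots$ genuine bits from different $j$-blocks. The variance of $e_j$ on that window is at most $\sum_ik_i^2/\ell_j^2\le L_j/\ell_j=1/B_j$. This proves \eqref{eq:P}.

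Subtracting \eqref{eq:P} for $j$ from \eqref{eq:P} for $j-1$ gives
\[
\Delta_jy=\Delta_jz+\Delta_j(\rho\bar\mu_j)+P_{j-1}(\rho\bar\nu_j)+e_{j-1}-e_j .
\]
On a $j$-window that is not split, $\bar\mu_j$ is constant, so $\Delta_j(\rho\bar\mu_j)=\bar\mu_j\Delta_j\rho$. On split windows these two functions differ by at most $3$. This contributes at most $3n/(NB_j)\le1/(\epsilon B_j)$ to $\|r_j\|$.
\end{proof}

In particular, $\E\|e_{j-1}\|$, $\E\|e_j\|$ and $\E\|r_j\|$ are all $O(K^{-2})$ for $j\in\cK$.

\subsection{Error analysis: the key}

\begin{lemma}\label{lem:key}
Under \eqref{eq:A1} and \eqref{eq:A2}, $\Prob(\hat\kappa\ne\kappa)=O(K^{-1/2})$.
\end{lemma}
\begin{proof}
\emph{No key larger than $\kappa$ passes.} Since $\mu_\kappa=0$ and $\nu_\kappa=\xi$, equation \eqref{eq:D} reads
\[
\Delta_\kappa y=\Delta_\kappa z+P_{\kappa-1}(\rho\bar\xi)+r_\kappa .
\]
On a $(\kappa-1)$-window that is not split, $\bar\xi$ is constant, so $|P_{\kappa-1}(\rho\bar\xi)|=P_{\kappa-1}(\rho|\bar\xi|)$. Taking absolute values and applying $P_\kappa$, we obtain
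\[
\delta\,\|P_\kappa g_\kappa-P_\kappa\rho\|\le\|\Delta_\kappa z\|+\|r_\kappa\|+\frac{n}{NK^4}+\big\|P_\kappa\big(\rho(|\bar\xi|-\delta)\big)\big\| .
\]
The last term has mean at most $K^{-2}$, by the variance calculation in Lemma~\ref{lem:avg}. The string $z$ does not depend on $\kappa$. So by \eqref{eq:energy} and the Cauchy--Schwarz inequality, the mean of $\|\Delta_\kappa z\|$ over $\kappa$ is at most $K^{-1/2}$. Hence
\[
\zeta:=\|P_\kappa g_\kappa-P_\kappa\rho\|+\|e_\kappa\|\qquad\text{satisfies}\qquad\E\zeta=O(K^{-1/2}).
\]

Since $|z|=1-\rho$, equation \eqref{eq:P} gives $|P_\kappa y|\le1-P_\kappa\rho+|e_\kappa|$. Suppose that some $j>\kappa$ passes, with function $v$. Then $v$ is constant on $\kappa$-windows, and $|P_{j-1}y|\le P_{j-1}|P_\kappa y|$. Therefore
\[
\av{v\,|P_{j-1}y|}+\av{vg_\kappa}\le\big\langle v\,(|P_\kappa y|+P_\kappa g_\kappa)\big\rangle\le\av v+\zeta\le\delta(1+\epsilon/4)+\zeta .
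\]
On the other hand, $\av{g_\kappa}\ge\av\rho-\zeta\ge\frac12+\epsilon-\zeta$ by \eqref{eq:A2}. By (T2), and (T3) with $k=\kappa$, the left side is at least $\delta(1+3\epsilon/4-\zeta)$. It follows that $\zeta\ge\delta\epsilon/4$. By Markov's inequality, this has probability $O(K^{-1/2})$.

\smallskip
\emph{The key $\kappa$ passes.} Fix $\kappa$. Write $X\approx Y$ if $\E|X-Y|=O(K^{-2})$. We would like to take $v=|\bar\xi|$, but a long run of insertions may be attached to a single block. We first correct for this.

Call a $(\kappa-1)$-window \emph{regular} if $\varphi$ maps it into a single $\kappa$-block whose preimage has length at most $\ell_\kappa$. At most $N/\ell_\kappa$ blocks have longer preimages, and each supplies at most $L_\kappa$ genuine bits. Adding the split windows, we see that irregular windows contain at most $(N+n)/K^4$ genuine positions.

Define $w=\bar\xi$ on regular windows. On each irregular window, let $w$ be a fresh independent variable with the same law as $\xi$. These extra variables are used only in the analysis. The output is now partitioned into sets of size at most $\ell_\kappa$, on which $w$ takes independent, identically distributed values. So for any fixed $\Gamma:[N]\times\{0,\pm1\}\to[-3,3]$, the average $\av{\Gamma(\cdot,w)}$ has variance $O(\ell_\kappa/N)=n^{-1+o(1)}$. In particular,
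\begin{equation}\label{eq:lln}
\av{\Gamma(\cdot,w)}\approx\E\av{\Gamma(\cdot,w)} .
\end{equation}

Take $v=|w|$. By \eqref{eq:lln}, $\av v\approx\delta$. Since $w$ is constant on $(\kappa-1)$-windows and $\mu_{\kappa-1}=\xi$, equations \eqref{eq:P} and \eqref{eq:lln} give
\[
\av{v\,|P_{\kappa-1}y|}\ge\av{wP_{\kappa-1}y}\approx\av{wz}+\av{w\rho\bar\xi}\approx\av{wz+|w|\rho}\approx\delta\av\rho\ge\delta(\tfrac12+\epsilon).
\]

Now let $k\in\cK$ with $k<\kappa$. Here $\mu_k=\xi$ and $\nu_k=0$, so \eqref{eq:D} gives $\Delta_ky=\Delta_kz+\bar\xi\Delta_k\rho+r_k$. The irregular windows are unions of $k$-windows. The sum of $|\Delta_k\rho|$ over them is thus at most twice the number of genuine positions in them. So replacing $\bar\xi$ by $w$ changes the right side by $O(K^{-4})$ in norm. Put
\[
\alpha=\tfrac12\|\Delta_kz+\Delta_k\rho\|+\tfrac12\|\Delta_kz-\Delta_k\rho\|,
\]
and note that $\alpha\ge\|\Delta_kz\|$ by the triangle inequality. By \eqref{eq:lln},
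\[
\av{v\,|\Delta_ky|}\approx\delta\alpha,\qquad\av{|\Delta_ky|}\approx\delta\alpha+(1-\delta)\|\Delta_kz\|\le\alpha .
\]

We have shown that each of the at most $K+2$ conditions in (T1)--(T3) holds with a positive constant margin, up to an error whose mean absolute value is $O(K^{-2})$. By Markov's inequality and a union bound, $\kappa$ passes with probability $1-O(1/K)$.
\end{proof}

\subsection{Error analysis: the list}
The next lemma does not use the majority condition \eqref{eq:A2}.

\begin{lemma}\label{lem:list}
Under \eqref{eq:A1}, with probability $1-O(1/K)$, the codeword $c$ is a candidate and no other candidate carries the key $\kappa$.
\end{lemma}
\begin{proof}
Condition on $\kappa$ until the last paragraph. For a frame $f$ and a segment $S$, the \emph{mass} of the pair $(f,S)$ is the number of genuine positions of $S$ that come from $f$. The pairs of positive mass form a chain that is nondecreasing in both coordinates. So there are at most $T+N/n_0\le3T$ of them. Each frame and each segment has total mass at most $n_0$.

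\smallskip
\emph{The codeword $c$ is a candidate.} Pairs of mass below $\epsilon n_0$ have total mass at most $3\epsilon Tn_0$. By \eqref{eq:A1}, for large $n$, at least $\epsilon T/2$ pairs have mass at least $\epsilon n_0$. Any frame or segment occurs in at most $1/\epsilon$ of these pairs. Select every $\lceil1/\epsilon\rceil$-th pair, starting with the first. This gives at least $\epsilon^2T/4$ pairs that are strictly increasing in both coordinates.

Fix a selected pair $(f,S)$ and let $j=c_f$. For each $j$-block $J$ in $f$, let $u_J$ be its sign, let $I_J=S\cap\varphi^{-1}(J)$, and let $G_J=G\cap I_J$. For $t\in S$ we have $\E[u_Jy(t)]=\delta(1-\delta)\ind_{G_J}(t)$. As $S$ is a union of $j$-windows,
\[
\E\sum_{t\in S}|\Delta_jy(t)|\ge\sum_J\sum_{t\in I_J}\E[u_J\Delta_jy(t)]=\delta(1-\delta)\sum_J\sum_{t\in I_J}\big(P_{j-1}\ind_{G_J}-P_j\ind_{G_J}\big)(t).
\]
At most two $(j-1)$-windows overlap the interval $I_J$ only partly, so $\sum_{t\in I_J}P_{j-1}\ind_{G_J}(t)\ge|G_J|-2\ell_{j-1}$. Also $P_j\ind_{G_J}\le L_j/\ell_j=1/B$. There are at most $n_0/L_j$ blocks $J$, and $\ell_{j-1}/L_j=1/B$. The right side is therefore at least
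\[
\delta(1-\delta)(\epsilon-3/B)\,n_0\ge2\theta n_0 .
\]
By \eqref{eq:energy}, the sum $\sum_{t\in S}|\Delta_jy(t)|$ never exceeds $n_0$. Hence $\Prob(c_f\in\cL_S)\ge\theta$.

The number of selected pairs with $c_f\in\cL_S$ thus has mean at least $2\beta T$. Resampling one $\kappa$-block affects only the segments that meet its preimage, and at most $L_\kappa/n_0+2$ of these are selected. By McDiarmid's inequality, the number is at least $\beta T$, except with probability $\exp(-n^{1-o(1)})$. These pairs give a common subsequence of $c$ and $\sigma$.

\smallskip
\emph{Other candidates are determined by the pattern.} Resampling one $\kappa$-block changes $\|e_j\|$ by at most $4L_\kappa/N$. So, except with probability $\exp(-n^{1-o(1)})$, we have $\|e_j\|\le2B^{-1/2}$ for all $j\le Q+1$. By \eqref{eq:D} and \eqref{eq:B}, we then have
\begin{equation}\label{eq:rsum}
\sum_{j=2}^{Q+1}\|r_j\|\le\beta\theta/32 .
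\end{equation}
Assume this from now on. For each segment $S$, define
\[
\cL^\pi_S=\Big\{j\in\{2,\dots,Q+1\}:\ \sum_{t\in S}|\Delta_jz(t)|\ge\frac{\theta n_0}4\ \text{ or }\ \sum_{t\in S}|\Delta_j\rho(t)|\ge\frac{\theta n_0}4\Big\},
\]
and write these sets out as a string $\sigma^\pi$, in the same order as for $\sigma$. By \eqref{eq:energy}, $|\cL_S^\pi|\le32/\theta^2$, so $|\sigma^\pi|\le AT$.

Divide the entries $(S,j)$ of $\sigma$ into three kinds. An entry is \emph{forged} if $j\in\cL_S^\pi$. Otherwise, it is an \emph{echo} if $j=c_f$ for some frame $f$ such that $(f,S)$ has mass at least $\theta'n_0$. The remaining entries are \emph{stray}.

For a stray entry, \eqref{eq:D} implies
\[
\sum_{t\in S}\big(\rho(t)|\bar\nu_j(t)|+|r_j(t)|\big)\ge\theta n_0/2 .
\]
Sum this over all stray entries. The terms $\rho|\bar\nu_j|$ involve only pairs of mass below $\theta'n_0$, each at most once, so they total at most $3T\theta'n_0$. By \eqref{eq:rsum}, the terms $|r_j|$ total at most $2Tn_0\beta\theta/32$. Hence the number of stray entries is at most
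\[
\frac{2T}{\theta}\Big(3\theta'+\frac{\beta\theta}{16}\Big)=\frac{\beta T}4 .
\]

Let $c'\ne c$ be a candidate, and fix a common subsequence of $c'$ and $\sigma$ of length at least $\beta T$. Suppose it uses $k$ echoes, and assign to each a frame as in the definition. A segment has at most $1/\theta'$ echoes, so we may keep at least $\theta'k$ of them in distinct segments. Their frames are then nondecreasing, and each frame occurs at most $1/\theta'$ times. Keeping one echo per frame gives a common subsequence of $c'$ and $c$ of length at least $\theta'^2k$. By Lemma~\ref{lem:outer}(i), $k\le\eta T/\theta'^2=\beta T/4$.

The subsequence therefore uses at least $\beta T/2$ forged entries. So $c'$ belongs to the set $\mathcal F$ of codewords that share a subsequence of length at least $\beta T/2$ with $\sigma^\pi$. By Lemma~\ref{lem:outer}(ii), $|\mathcal F|\le\Lambda$. The set $\mathcal F$ depends on $\pi$ but not on $\kappa$. The probability that one of its members carries the key $\kappa$ is thus at most $\Lambda/K$.
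\end{proof}

Lemmas~\ref{lem:key} and~\ref{lem:list} show that the tag is decoded correctly with probability $1-O(K^{-1/2})$. This proves part~(i) and completes the proof of Theorem~\ref{thm:tag}.\qed

\begin{proof}[Proof (Positivity of $\Cr$ in Theorem~\ref{thm:main})]
Let $a<1$ and $b\le1$. Use the construction above with a rational $0<\epsilon\le(1-a)/5$, with $\delta=1/16$, and with the all-ones host. Every allowed pattern satisfies \eqref{eq:A1} after truncation, for large $n$. In a randomized code the receiver knows $\kappa$ and can use it in place of $\hat\kappa$. By Lemma~\ref{lem:list}, the error probability tends to zero at a positive rate.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

It suffices to achieve every rate $R$ with $0<R<\Cr(\Pi)$ by stochastic codes. Choose $R'$ with $R<R'<\Cr(\Pi)$. Let $(\Enc,\Dec)$ be randomized codes with $M'\ge2^{nR'}$ messages and error probability $\lambda_n\to0$. Let $M=\lceil2^{nR}\rceil$. Choose $\delta\le1/16$, a power of $1/2$, such that $2H(7\delta)<R'-R$.

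For strings of equal length, let $d(y,y')$ be the number of sign changes of $yy'$. This function is symmetric and satisfies the triangle inequality. Let $\cN_k(y)=\{y':d(y,y')\le k\}$. If $y$ has length at most $2n$, then
\[
|\cN_{14\delta n}(y)|\le2\sum_{i\le14\delta n}\binom{2n}{i}\le2^{1+2nH(7\delta)} .
\]

\paragraph{Code design.} Let $\iota:[M]\to[M']$ be a uniformly random injection, independent of $(\Enc,\Dec)$. For $m\in[M]$ and $\pi\in\Pi_n$, put $y_0=\pi(\Enc(\iota(m)))$. Call the triple $(\Enc,\Dec,\iota)$ \emph{good for $(m,\pi)$} if $\Dec(y_0)=\iota(m)$ and the set $\Dec(\cN_{14\delta n}(y_0))$ contains no $\iota(m')$ with $m'\ne m$.

Condition on $\Enc$, $\Dec$ and $\iota(m)$. This fixes the set $\Dec(\cN_{14\delta n}(y_0))$. Each of its elements other than $\iota(m)$ lies in the image of $\iota$ with probability at most $M/M'$. So the triple fails to be good with probability at most
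\[
\lambda_n'=\lambda_n+2^{1+2nH(7\delta)}M/M',
\]
which tends to zero.

Draw $n^2$ independent triples $(\Enc_\tau,\Dec_\tau,\iota_\tau)$, $\tau\in[n^2]$. For a fixed $(m,\pi)$, Hoeffding's inequality shows that the fraction that are not good exceeds $\lambda_n'+n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. There are only $2^{O(n)}$ pairs $(m,\pi)$. We may therefore fix the triples so that this fraction is at most $\lambda_n'+n^{-1/4}$ for all of them.

To send $m$, the sender draws $\tau$ uniformly from $[n^2]$, forms $h=\Enc_\tau(\iota_\tau(m))$, and transmits $x=\Tag(h,\tau)$. On receiving $y$, the decoder computes $\hat\tau=\psi(y)$. If $\hat\tau\in[n^2]$ and exactly one message $\hat m$ satisfies
\[
\iota_{\hat\tau}(\hat m)\in\Dec_{\hat\tau}\big(\cN_{7\delta n}(y)\big),
\]
it outputs $\hat m$. Otherwise it outputs $1$.

\paragraph{Error analysis.} Fix $m$ and $\pi\in\Pi_n$, and let $y=\pi(x)$, without truncation. Let $s$ be the sign string of Theorem~\ref{thm:tag}(ii). Let $\pi^s$ be the pattern obtained from $\pi$ by replacing $z$ with $\bar sz$. It belongs to $\Pi_n$ because the class is positional, and it is independent of $\tau$. With probability $1-o(1)$, all of the following hold:
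\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\hat\tau=\tau$;
\item $x$ differs from $sh$ in at most $3\delta n$ positions;
\item the triple with index $\tau$ is good for $(m,\pi^s)$.
\end{enumerate}
Put $y_0=\pi^s(h)=\bar sz+\rho\bar h$. Then $\bar sy_0=\pi(sh)$, so $y$ differs from $\bar sy_0$ in at most $3\delta n$ positions. The string $\bar s$ has at most $\delta n$ sign changes, because $\varphi$ is nondecreasing. Hence $d(y,y_0)\le7\delta n$, and
\[
y_0\in\cN_{7\delta n}(y)\subseteq\cN_{14\delta n}(y_0).
\]
By (iii), the set $\Dec_\tau(\cN_{7\delta n}(y))$ contains $\iota_\tau(m)$ and no other embedded message. The decoder therefore outputs $m$. All the bounds are uniform in $m$ and $\pi$, so $R$ is achievable.\qed

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

The construction is the indexed Reed--Solomon concatenation of~\cite{SZ,GW}. We include the analysis for completeness. It uses two facts.

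The first is the Guruswami--Sudan algorithm~\cite{GSu}. Given at most $k$ points of $\mathbb F^2$ and a degree bound $d\ge1$, it finds all polynomials of degree at most $d$ that pass through more than $\sqrt{kd}$ of the points, in time polynomial in $k$ and $|\mathbb F|$.

The second is an elementary Johnson-type bound. Suppose each of $\Lambda$ strings shares a subsequence of length at least $Y>0$ with $\sigma$, and no two of them have a common subsequence longer than $Y/\Lambda$. The corresponding sets of positions in $\sigma$ then meet pairwise in at most $Y/\Lambda$ places, so
\begin{equation}\label{eq:johnson}
|\sigma|\ge\Lambda Y-\binom\Lambda2\frac Y\Lambda>\frac{\Lambda Y}2 .
\end{equation}

\paragraph{Code design.} Let $\Lambda=\lceil2A/\beta_0\rceil$, $\beta_1=\beta_0/(9A)$ and $\Lambda_1=\lceil2/\beta_1\rceil$. Choose a rational $\eta_0>0$ with
\[
4\eta_0\le\min\{\eta,\beta_0/\Lambda\},\qquad\eta_0\le\beta_1/\Lambda_1,\qquad8A\Lambda_1\eta_0<\beta_0^2 .
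\]
Let $Q=\lceil16^{1/\eta_0}\rceil$, $T_0=\lceil\log T\rceil$ and $T_1=\lfloor T/T_0\rfloor$. A word of length $T_0$ shares a subsequence of length $k=\lceil\eta_0T_0\rceil$ with at most $\binom{T_0}{k}^2Q^{T_0-k}\le Q^{T_0}/4^{T_0}$ words of that length. So a greedy search finds, in time polynomial in $T$, a set of $4^{T_0}$ \emph{inner words}, no two of which have a common subsequence longer than $\eta_0T_0$.

Index the inner words by $\mathbb F^2$, where $|\mathbb F|=2^{T_0}$, and fix distinct $\gamma_1,\dots,\gamma_{T_1}\in\mathbb F$. The codeword of a polynomial $q$ of degree at most $\eta_0T_1$ consists of the $T_1$ inner words indexed by $(\gamma_i,q(\gamma_i))$, in order, followed by fewer than $T_0$ padding symbols. For large $T$, there are at least $2^{\eta_0T/2}$ codewords.

\paragraph{Proof of (i).} A common subsequence of two distinct codewords links fewer than $2T_1$ pairs of inner words. A pair of different inner words contributes at most $\eta_0T_0$. There are at most $\eta_0T_1$ pairs of equal inner words, and each contributes at most $T_0$. Padding contributes at most $2T_0$. For large $T$, the total is at most $4\eta_0T\le\eta T$.

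\paragraph{Proof of (ii).} The bound on the list size follows from \eqref{eq:johnson} with $Y=\beta_0T$, since $4\eta_0\le\beta_0/\Lambda$.

To find the list, cut $\sigma$ into at most $2AT_1$ pieces of length at most $T_0$. For each piece, find by exhaustive search the inner words that share a subsequence of length at least $\beta_1T_0$ with it. By \eqref{eq:johnson}, there are at most $\Lambda_1$ per piece. This gives at most $2A\Lambda_1T_1$ points of $\mathbb F^2$.

Suppose the codeword of $q$ shares a subsequence of length at least $\beta_0T$ with $\sigma$. This subsequence links at most $3AT_1$ pairs consisting of an inner word and a piece. Pairs that contribute less than $\beta_1T_0$ account for at most $\beta_0T/3$ symbols. Padding accounts for at most $\beta_0T/6$ symbols when $T$ is large. Each inner word contributes at most $T_0$ in all, so $q$ passes through at least $\beta_0T_1/2$ of the collected points. Since
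\[
\beta_0T_1/2>\sqrt{2A\Lambda_1T_1\cdot\eta_0T_1},
\]
the Guruswami--Sudan algorithm finds $q$. We keep those of its outputs whose codewords have a long enough common subsequence with $\sigma$, which is checked by dynamic programming.\qed

\end{document}
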